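\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Phase separation of two-component Bose gases at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the phase separation predicted by the large-$N$ approximation for a two-component Bose gas occurs in the exact theory. We consider two equivalent species, each with $N$ replicas, and repulsive interactions of range $R$ in $d\ge2$ dimensions. With the thermodynamic limit taken first, the exact spontaneous polarization approaches its large-$N$ value as $NR^d\to\infty$, at every positive temperature and every chemical potential. Two phases therefore coexist at finite $NR^d$ throughout the demixed region of the large-$N$ phase diagram, including the part where that theory predicts a condensate. The result covers arbitrarily short ranges at large $N$, and long but finite ranges at $N=1$. We then locate the limiting phase boundary. It lies strictly below the line obtained by comparing the mixture with a one-component gas. At high temperature there is a range of couplings in which the exact gas is phase separated and has no condensate.
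\end{abstract}

\maketitle

\section{Introduction}

Mixtures of cold bosonic atoms can be tuned between miscible and immiscible regimes, and their demixing has been observed directly \cite{Stenger,Papp}. Near zero temperature demixing is decided by the interaction energy of two condensates. At higher temperature the entropy of mixing competes with this energy. Chien, Cooper, and Timmermans \cite{CCT} treated the competition by giving each species $N$ replicas and keeping the leading order in $1/N$. They predicted that the mixture separates, even above the temperature of Bose-Einstein condensation (BEC), once the ratio of inter-species to intra-species repulsion is large enough. Thermal demixing has also been studied in Hartree-Fock, Popov, and related approximations \cite{VS,RNG,OG} and by Monte Carlo simulation \cite{Spada}. The model with infinite-range interactions has been solved in detail \cite{JMN,SJ}.

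These studies do not prove that a gas with finite-range forces has the transition. The difficulty is an order of limits: the pressure can converge to a function with a kink without having a kink before the limit. The rigorous $1/N$ expansion of Fr\"ohlich, Knowles, and Sohinger \cite{FKS} applies to $N$ equivalent species in a fixed volume, at weak coupling and negative chemical potential, so it does not reach a transition. Demixing has been proved for classical mixtures at large activity \cite{Ruelle,CCK,GH} and for quantum mixtures with Boltzmann statistics \cite{CP,Ioffe}. Mean-field transitions are known to survive at long but finite range in the Ising model \cite{CaP,BZ}, in classical fluids \cite{LMP,DMPV,HJLP}, and in a quantum fluid with Boltzmann statistics \cite{BKMP}. Bose statistics adds exchange cycles of unbounded length, which obstruct the cluster expansions used in several of these works.

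Here we show that the large-$N$ order parameter is the limit of the exact one at all temperatures. In particular the exact gas separates at finite $N$ wherever the large-$N$ effective potential favors unequal densities. We need no assumption on the order of the transition, its distance from BEC, or the curvature of the effective potential at its minima. The proof uses the random-cluster representation \cite{ES,CCK,GH} on Feynman loops, and the percolation technique of seeds and sprinkling \cite{GM}. The new step converts the difference between two values of the effective potential into a bound on the probability that a large cluster is absent.

Section~\ref{sec:model} defines the model and states the result. Section~\ref{sec:pressure} compares the exact pressure with the effective potential. Section~\ref{sec:clusters} shows that large clusters form locally, and Sec.~\ref{sec:order} joins them into one. Section~\ref{sec:normal} discusses the phase boundary in the normal phase, and Sec.~\ref{sec:conclusion} concludes.

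\section{Large-$N$ theory for a two-component Bose gas}\label{sec:model}

We consider two species $j=1,2$ of bosons of mass $m$ in $d\ge2$ dimensions, each with $N$ replicas, and set $\hbar=k_B=1$. Let $\varphi\ge0$ be smooth, even, and supported in the unit ball, with $\int\varphi=1$ and $\varphi(0)>0$. Let $v=\varphi*\varphi$. Two particles interact through $(\lambda/N)R^{-d}v(x/R)$ if they belong to the same species, and through $(\lambda_{12}/N)R^{-d}v(x/R)$ otherwise. We assume $\lambda>0$ and $J\equiv\lambda_{12}-\lambda>0$. The contact interactions of Ref.~\cite{CCT} correspond to $R\to0$. We fix an arbitrarily small $R_0>0$ and allow every $R\ge R_0$.

We use $R$ as the unit of length and define $\cN=NR^d$, $\kappa=1/(2mR^2)$, and $\kappa_0=1/(2mR_0^2)$. The smeared densities per replica are
\begin{equation}
r_j(x)=\frac1\cN\sum_{i\in j}\varphi(x-x_i),\qquad n=r_1+r_2,\qquad s=r_1-r_2 .
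\end{equation}
In a cube $\Lambda$ of side $L$ with Dirichlet walls, the grand-canonical Hamiltonian is
\begin{equation}\label{H}
H=-\kappa\sum_i\nabla_i^2+\cN\int Q(r(x))\,dx-\mu(\hat N_1+\hat N_2)-h(\hat N_1-\hat N_2),
\qquad Q=\frac\lambda2n^2+Jr_1r_2 .
\end{equation}
Here $\hat N_j$ counts the particles of species $j$. As in Ref.~\cite{FKS}, Eq.~\eqref{H} includes the self-interaction. This shifts $\mu$ by $\lambda v(0)/2\cN$, which is immaterial because all our estimates tolerate a vanishing shift of $\mu$.

With $Z=\Tr\,e^{-H/T}$, the exact pressure per replica and the spontaneous polarization are
\begin{equation}
P(h)=\lim_{L\to\infty}\frac{T\ln Z}{\cN L^d},\qquad s_*=\lim_{h\downarrow0}\frac{P(h)-P(0)}{h}.
\end{equation}
The first limit exists by superadditivity, since boxes at distance $2$ do not interact. The function $P$ is convex and even. If $s_*>0$, it has a kink at $h=0$, and two phases with opposite polarizations coexist.

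The ideal gas has pressure and free energy density
\begin{equation}
p(\nu)=T\ell_T^{-d}\sum_{k\ge1}\frac{e^{k\nu/T}}{k^{1+d/2}},\qquad f(\rho)=\sup_{\nu<0}[\nu\rho-p(\nu)],
\end{equation}
where $\ell_T=(2\pi/mT)^{1/2}$. The function $f$ is continuous, convex, nonincreasing, and bounded, with $f(0)=0$ and $f'(0^+)=-\infty$. It follows that
\begin{equation}\label{modulus}
|f(a)-f(b)|\le-f(|a-b|).
\end{equation}
The large-$N$ effective potential, written in terms of densities $\rho_j\ge0$, is
\begin{equation}
F_h(\rho_1,\rho_2)=f(\rho_1)+f(\rho_2)+Q(\rho_1,\rho_2)-\mu(\rho_1+\rho_2)-h(\rho_1-\rho_2).
\end{equation}
At its stationary points it equals $V_{eff}$ of Ref.~\cite{CCT}, with auxiliary fields $\alpha_j=\lambda\rho_j$. We write $F=F_0$ and $P_\infty(h)=-\min F_h$. Let $s_-$ and $s_+$ be the smallest and largest values of $|\rho_1-\rho_2|$ among the global minima of $F$.

\textit{Main result. For every $T>0$, $\mu$, $\lambda>0$, and $J>0$, as $\cN\to\infty$ with $R\ge R_0$, one has $P(h)\to P_\infty(h)$ and}
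\begin{equation}\label{main}
s_-\le\liminf_{\cN\to\infty}s_*\le\limsup_{\cN\to\infty}s_*\le s_+ .
\end{equation}
\textit{In particular, if no global minimum of $F$ has $\rho_1=\rho_2$, the exact gas is phase separated whenever $NR^d$ exceeds a finite threshold.}

When the minimum is unique up to exchange of the species, Eq.~\eqref{main} gives the limit of $s_*$. Since $R_0$ is arbitrary, the result also holds if $R\to0$ sufficiently slowly as $N\to\infty$.

In Secs.~\ref{sec:pressure}--\ref{sec:order} we set $T=1$. Positive constants $c,C$ never depend on $N$, $R$, or $L$. The symbol $o(1)$ refers to $\cN\to\infty$ after $L\to\infty$, and $\|\varphi\|$ is the maximum of $\varphi$.

\section{The exact pressure and the effective potential}\label{sec:pressure}

The convergence of the pressure is a statement of Lebowitz-Penrose-Lieb type \cite{LP,Lieb}. We derive it in a form that holds at fixed $R$ and also controls the local densities. For a state $\Gamma$, let $\cF_0(\Gamma)$ be its kinetic energy minus its entropy $S(\Gamma)$.

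\textit{Lower bound on the pressure.} Let $Z_K$ be the partition function of a Dirichlet cube of side $K$. For every $\delta>0$ and all sufficiently large $K$ and $\cN$,
\begin{equation}\label{trial}
\ln Z_K\ge\cN K^d[P_\infty(h)-\delta].
\end{equation}
To see this, choose $\nu_j<0$ and $c_j\ge0$ with $\rho_j=p'(\nu_j)+c_j$ such that $F_h$, with $\nu_jp'(\nu_j)-p(\nu_j)$ in place of $f(\rho_j)$, is within $\delta/2$ of its minimum. Above the condensation density one takes $\nu_j$ close to zero. Let $0\le\chi\le1$ be a smooth cutoff that vanishes outside the cube and equals one at depth greater than $1$. Put each replica of species $j$ in the Gaussian state with covariance $\chi g_j\chi$, where $g_j=(e^{-\kappa\nabla^2-\nu_j}-1)^{-1}$, displaced by the coherent amplitude $(R^dc_j)^{1/2}\chi$.

The entropy function $\sigma(y)=(1+y)\ln(1+y)-y\ln y$ is concave with $\sigma(0)=0$, so $\Tr\,\sigma(\chi g_j\chi)\ge\Tr\,\chi\sigma(g_j)\chi$. Hence
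\[
\cF_0\le\cN\sum_j\int\Big\{[\nu_jp'(\nu_j)-p(\nu_j)]\chi^2+\kappa\rho_j|\nabla\chi|^2\Big\}dx .
\]
The mean of $r_j(x)$ is at most $\rho_j$. By Wick's theorem its variance is at most $(1+2\|g_j\|)\rho_j\int\varphi^2/\cN$. The Gibbs variational principle now gives Eq.~\eqref{trial}, the errors being $O(\cN K^{d-1})+O(K^d)$.

\textit{Upper bound on the pressure.} Let $\Lambda'$ be $\Lambda$ enlarged by one unit. For bounded functions $\nu_j(x)\le-c$, the Golden-Thompson and Jensen inequalities bound $\ln Z$ of the ideal gas in the potentials $-\varphi*\nu_j$ by
$\cN\sum_j\int_\Lambda p(\varphi*\nu_j)\le\cN\sum_j\int_{\Lambda'}p(\nu_j)$.
Optimizing over $\nu_j$ in the variational principle, we obtain for every state
\begin{equation}\label{onebody}
\cF_0(\Gamma)\ge\cN\sum_j\int_{\Lambda'}f(\av{r_j(x)})\,dx .
\end{equation}
For the Gibbs state, $\ln Z\ge0$ and $Q\ge\lambda n^2/2$ then imply
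\begin{equation}\label{n2}
\int_{\Lambda'}\av{n^2}\,dx\le C|\Lambda'| .
\end{equation}

We next move the average in Eq.~\eqref{onebody} outside $f$. We do so by measuring a small part of the system, an idea taken from information-theoretic de Finetti theorems \cite{BH}. Send the Gibbs state $\Gamma$ through a beam splitter, $\psi\mapsto(\sqrt{1-\theta}\,\psi,\sqrt\theta\,\psi)$ with $\theta=\cN^{-1/2}$. This is an isometry, and the kinetic energies of the two outputs $\Gamma_0,\Gamma_1$ add up to that of $\Gamma$. In position space each particle goes to output $1$ independently with probability $\theta$, so $r_j=r_j^{(0)}+r_j^{(1)}$.

Measure the positions and species $X$ in output $1$, and let $\Gamma_0^X$ be the conditional state of output $0$. By strong subadditivity \cite{LR}, a measurement cannot lower a conditional entropy, so $S(\Gamma)\le S(\Gamma_1)+\av{S(\Gamma_0^X)}$. We apply Eq.~\eqref{onebody} to $\Gamma_1$ and $\Gamma_0^X$. Since $r_j^{(0)}\le r_j$ and $f$ is nonincreasing,
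\[
\cF_0(\Gamma)\ge\cN\sum_j\int_{\Lambda'}\Big[f(\theta\av{r_j})+\big\langle f(\av{r_j|X})\big\rangle\Big]dx .
\]
The conditional mean is the best quadratic estimator, so
\[
\big\langle(r_j-\av{r_j|X})^2\big\rangle\le\big\langle(r_j-r_j^{(1)}/\theta)^2\big\rangle\le\|\varphi\|\av{r_j}/(\theta\cN).
\]
Equations~\eqref{modulus} and \eqref{n2} and Jensen's inequality give $\cF_0(\Gamma)\ge\cN\sum_j\int\av{f(r_j)}-o(1)\cN|\Lambda'|$. Therefore
\begin{equation}
-\ln Z\ge\cN\int_{\Lambda'}\av{F_h(r(x))}\,dx-o(1)\cN|\Lambda'| .
\end{equation}

Together with Eq.~\eqref{trial}, this proves $P(h)\to P_\infty(h)$. By convexity $s_*\le[P(h)-P(0)]/h$. Letting $\cN\to\infty$ and then $h\downarrow0$ gives the upper bound in Eq.~\eqref{main}. At $h=0$ we also find that the spatial average of $\av{F(r(x))-\min F}$ is $o(1)$. As $F$ is continuous and grows at infinity,
\begin{equation}\label{locals}
L^{-d}\int_{\Lambda'}\av{|s(x)|}\,dx\ge s_--o(1).
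\end{equation}
This is local order only. It remains to prove that the sign of $s$ is the same across the system. From now on $h=0$, $P_\infty=P_\infty(0)$, and $s_->0$.

\textit{Local comparison.} In what follows the coupling $J$ in Eq.~\eqref{H} may be replaced by any function $J(x)\in[0,J]$, and the constants are uniform in this choice. Let $D\subset\Lambda$ be a union of cubes of side $K\ge1$ at mutual distance at least $2$. For $\alpha>\max(\mu,0)$, let $Z_{D,\alpha}$ be the partition function with $Q$ replaced by $\alpha n$ for $x\in D$. We claim that
\begin{equation}\label{local}
\ln\frac{Z_{D,\alpha}}{Z}\le\cN|D|\Big[2p(\mu-\alpha)+\frac{C_\alpha}{K}-\frac{\ln Z_K}{\cN K^d}\Big],
\end{equation}
where $Z_K$ has the full coupling $J$ and $C_\alpha$ is independent of $K$ and $D$.

Let $y(x)$ be the distance to $D$. Set $\vartheta=\pi/2$ for $y\le2$, $\vartheta=(\pi/2)(3-y)^2$ for $2\le y\le3$, and $\vartheta=0$ beyond. With $\chi_0=\cos\vartheta$ and $\chi_1=\sin\vartheta$, one has $|\nabla\chi_0|^2+|\nabla\chi_1|^2\le\pi^2\chi_1$. We split the Gibbs state of $Z_{D,\alpha}$ by the isometry $\psi\mapsto(\chi_0\psi,\chi_1\psi)$ \cite{Lewin}. The part $\Gamma_0$ lives in $\Lambda_0=\Lambda\cap\{y>2\}$, and $\Gamma_1$ lives in $\{y<3\}$. The entropy is subadditive. Define
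\[
u(x)=\cN^{-1}\sum_i\varphi(x-x_i)\chi_1(x_i),
\]
which vanishes for $y>4$. There are three contributions to the energy.

(i) The kinetic energy is at least the sum of those of $\Gamma_0$ and $\Gamma_1$, minus $\pi^2\kappa_0\cN\int_{D^c}\av u$.

(ii) On $D^c$ we have $Q(r)\ge Q(r^{(0)})+(\lambda/2)nn^{(1)}$. Averaging over the splitting replaces $n^{(1)}$ by $\cN^{-1}\sum_i\varphi(x-x_i)\chi_1^2(x_i)$. By the Cauchy-Schwarz inequality, the last term is then at least $\lambda u^2/2$.

(iii) On $D$ we have $r^{(0)}=0$. Thus $\alpha\cN\int_D\av n$ is at least $\alpha$ times the particle number of $\Gamma_1$, minus $\alpha\cN\int_{D^c}\av u$.

The leftover integrand $\lambda u^2/2-(\alpha+\pi^2\kappa_0)u$ is bounded below. It is supported in the layer $0<y\le4$, whose volume is at most $C|D|/K$. The state $\Gamma_0$ is a trial state for the gas in $\Lambda_0$, and $\Gamma_1$ is a trial state for an ideal gas with chemical potential $\mu-\alpha$. Hence
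\[
\ln Z_{D,\alpha}\le\ln Z(\Lambda_0)+\cN|D|[2p(\mu-\alpha)+C_\alpha/K].
\]
On the other hand, particles confined to $\Lambda_0$ and to the separate cubes do not interact with each other, so $Z\ge Z(\Lambda_0)Z_K^{|D|/K^d}$. This proves Eq.~\eqref{local}.

Since $\lambda n^2/2-tn\ge\alpha n-(\alpha+t)^2/2\lambda$ and $Z_K\ge1$, it follows that for every $t\ge0$
\begin{equation}\label{apriori}
Z\big[Q\to\lambda n^2/2-tn\ \text{on }D\big]\le e^{C_t\cN|D|}Z ,
\end{equation}
with $C_t$ independent of $K$ and $D$.

\section{Clusters of Feynman loops}\label{sec:clusters}

The Feynman-Kac formula represents $Z$ as a gas of Brownian loops $\omega$ in $\Lambda$ \cite{Ginibre}. A loop that winds $k$ times around the imaginary-time circle has activity $Ne^{k\mu}/k$ and carries a species label $\sigma_\omega=\pm1$. Define
\[
a_\omega(x,\tau)=\cN^{-1}\sum_{l=0}^{k-1}\varphi(x-\omega(\tau+l)),
\]
so that $n=\sum_\omega a_\omega$ and $s=\sum_\omega\sigma_\omega a_\omega$. We write $\iint_U$ for $\int_0^1d\tau\int_Udx$. The interaction contributes the weight $\exp(-\cN\iint Q)$.

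For each pair of distinct loops, we place edges at the points $(x,\tau)$ of a Poisson process with intensity $\cN J(x)a_\omega a_{\omega'}$. The factor $\exp(-\cN\iint Jr_1r_2)$ is the probability that no edge joins different species. We may therefore replace this factor by the constraint that $\sigma$ is constant on each connected cluster $\cC$. Summing over $\sigma$ gives a graph with weight $2^{\#\text{clusters}}$. Two properties will be used.

(a) Given the graph, the clusters have independent unbiased signs.

(b) Adding an edge lowers the weight by at most a factor of two. Hence, given the loops and any revealed part of the edge process, the remaining edges stochastically dominate a Poisson process of half their intensity \cite{GK}.

We set $a_\cC=\sum_{\omega\in\cC}a_\omega$ and call $w_\cC(U)=\iint_Ua_\cC$ the weight of $\cC$ in $U$. The cluster contains $\cN w_\cC(\mathbb R^d)$ particles.

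Divide space into blocks $B$ of integer side $K\ge8$. Let $B^+$ and $B^{++}$ be the concentric cubes of sides $3K$ and $5K$. We use only blocks with $B^{++}\subset\Lambda$. A set of blocks is called separated if their indices are congruent modulo $6$ in each coordinate. In this section $D$ is the union of a separated set.

An overbar denotes the average over the time window $[\tau,\tau+\tau_0]$, with $\tau_0\le1/2$. Since $a_\cC(x,\tau)\le\|\varphi\|\int_{|x'-x|\le2}a_\cC(x',\tau)dx'$, we have
\begin{equation}\label{window}
\bar a_\cC(x,\tau)\le\|\varphi\|\,w_\cC(B^+)/\tau_0\qquad(x\in B).
\end{equation}

\textit{Variation in imaginary time.} For $t>0$ and $0<\zeta\le1/2$, we first show that
\begin{equation}\label{time}
\Big\langle\exp\Big[t\cN\int_D|s(x,\tau)-s(x,\tau+\zeta)|\,dx\Big]\Big\rangle\le2^{|D|}e^{C_t\zeta\cN|D|}.
\end{equation}
By Jensen's inequality, it suffices to replace the integral by a sum over the $|D|$ points of a shifted unit lattice in $D$. We remove the absolute values by summing over $2^{|D|}$ choices of signs. Each term is $\av{e^{G(\tau)-G(\tau+\zeta)}}$ with $G=t\sum_i\sigma_ig(x_i)$. Here $|\nabla g|\le C$, and $g$ is supported within distance $1$ of $D$.

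Following Davies \cite{Davies}, we conjugate the Hamiltonian. The operator $H_G=e^GHe^{-G}$ has Hermitian part $\mathrm{Re}\,H_G=H-\kappa\sum_i|\nabla_iG|^2$. For matrices, $\|e^A\|_q\le\|e^{\mathrm{Re}A}\|_q$ in every Schatten norm (Theorem IX.3.1 of Ref.~\cite{Bhatia}). This extends to $-\zeta H_G$ by Galerkin approximation in each sector of fixed particle numbers. H\"older's inequality gives
\[
\av{e^{G(\tau)-G(\tau+\zeta)}}=\frac{\Tr\big(e^{-\zeta H_G}e^{-(1-\zeta)H}\big)}Z\le\Big(\frac{\Tr\,e^{-\mathrm{Re}H_G}}Z\Big)^\zeta .
\]
Now $\kappa\sum_i|\nabla_iG|^2\le Ct^2\cN\int_{\cup B^+}n$, so Eq.~\eqref{apriori} yields Eq.~\eqref{time}.

Given $\epsilon_1>0$, choose $t=6/\epsilon_1$ and then $\tau_0$ with $C_t\tau_0\le1$. Averaging Eq.~\eqref{time} over $\tau$ and $\zeta$ gives $\av{\exp(t\cN\iint_D|s-\bar s|)}\le e^{2\cN|D|}$ for $\cN\ge1$. By property (a) and Khintchine's inequality,
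\[
\Big[\sum_\cC(a_\cC-\bar a_\cC)^2\Big]^{1/2}\le2\big\langle|s-\bar s|\,\big|\,\text{graph}\big\rangle .
\]
The inequalities of Jensen and Markov then give
\begin{equation}\label{regular}
\Big\langle\iint_D|s-\bar s|\Big\rangle\le\epsilon_1|D|,\qquad
\Pr\Big\{\iint_D\Big[\sum_\cC(a_\cC-\bar a_\cC)^2\Big]^{1/2}>\epsilon_1|D|\Big\}\le e^{-\cN|D|}.
\end{equation}

\textit{Formation of large clusters.} We now use the assumption $s_->0$. Let $\rho_0>0$ minimize $F(\rho,\rho)$, and put $A=\lambda+J/2$ and $\alpha_0=2A\rho_0$. Stationarity gives $\mu-\alpha_0=f'(\rho_0)\le0$ and
\[
-F(\rho_0,\rho_0)=2p(\mu-\alpha_0)+\alpha_0^2/2A .
\]
By assumption this is smaller than $P_\infty$. We can therefore fix $\alpha>\alpha_0$ such that
\begin{equation}\label{gap}
\Delta\equiv P_\infty-2p(\mu-\alpha)-\alpha^2/2A>0 .
\end{equation}
By Eqs.~\eqref{trial} and \eqref{local}, we can fix $K$ so that for large $\cN$
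\begin{equation}\label{Kchoice}
\ln(Z_{D,\alpha}/Z)\le\cN|D|\,[2p(\mu-\alpha)-P_\infty+\Delta/8].
\end{equation}
Set $M=2\alpha/\lambda$. Choose $\epsilon_1$, then $\tau_0$ as above, and then $\epsilon_0>0$, so that $\gamma\equiv M(\epsilon_1+\|\varphi\|\epsilon_0/\tau_0)$ satisfies $J\gamma/4\le\Delta/8$. We call a cluster with $w_\cC(B^+)\ge\epsilon_0$ a seed for $B$.

Suppose that $J(x)=J'=(1-\eta)J$ on $D$. Let $\eta$ be small enough that $A'=\lambda+J'/2$ obeys $\alpha^2/2A'\le\alpha^2/2A+\Delta/8$. We claim that
\begin{equation}\label{seed}
\Pr\{\text{no block of }D\text{ has a seed}\}\le e^{-\cN|D|}+e^{-\Delta\cN|D|/2}.
\end{equation}

Let $Y=\iint_D\sum_\cC a_\cC^2$. Where $n>M$, we use $\sum a_\cC^2\le n^2$. Where $n\le M$, we use
\[
\sum_\cC a_\cC^2=\sum_\cC a_\cC\bar a_\cC+\sum_\cC a_\cC(a_\cC-\bar a_\cC)\le M\max_\cC\bar a_\cC+M\Big[\sum_\cC(a_\cC-\bar a_\cC)^2\Big]^{1/2}.
\]
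Outside the exceptional event in Eq.~\eqref{regular}, the absence of seeds and Eq.~\eqref{window} imply
\begin{equation}
Y\le\Theta\equiv\iint_Dn^2\,\mathbf 1(n>M)+\gamma|D| .
\end{equation}
The threshold $\Theta$ depends on the loops but not on the edges.

Fix the loops and the edges outside $D$, and let $k_0$ be the number of clusters they form. The edges in $D$ have total intensity $I=(J'\cN/2)(\iint_Dn^2-Y_\ell)$, where $Y_\ell=\iint_D\sum_\omega a_\omega^2$. Give these edges independent arrival times in $[0,1]$. If $E$ edges arrive, and $E_c$ of them join loops that are already connected, the final number of clusters is $k_0-E+E_c$. The factor $2^{-E}$ converts the Poisson law into $e^{-I/2}$ times the Poisson law of half the intensity.

Under the latter law, edges counted by $E_c$ arrive at time $\theta$ at the rate $(J'\cN/4)(Y_\theta-Y_\ell)$. Here $Y_\theta$ is the current value of $Y$, which increases with $\theta$. The exponential martingale of this counting process shows that
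\[
2^{E_c}\exp\Big[-\frac{J'\cN}4\int_0^1(Y_\theta-Y_\ell)\,d\theta\Big]
\]
has mean one. On $\{Y\le\Theta\}$ we have $Y_\theta\le\Theta$ for all $\theta$. The total weight of the edge configurations with $Y\le\Theta$ is therefore at most
\begin{equation}\label{martingale}
2^{k_0}e^{-I/2}e^{J'\cN(\Theta-Y_\ell)/4}=2^{k_0}\exp\Big[-\frac{J'\cN}4\iint_Dn^2\,\mathbf 1(n\le M)+\frac{J'\cN\gamma|D|}4\Big].
\end{equation}
Apart from the constant, the right side describes a gas whose interaction in $D$ does not distinguish the species. That interaction is
\[
\frac\lambda2n^2+\frac{J'}4n^2\,\mathbf 1(n\le M)\ge\alpha n-\frac{\alpha^2}{2A'} .
\]
For $n\le M$ the inequality follows by completing the square, and for $n>M$ it follows from $\lambda n/2\ge\alpha$. Summing over the loops and the outer edges, we find
\[
\Pr\{Y\le\Theta\}\le\frac{Z_{D,\alpha}}Z\exp\Big[\cN|D|\Big(\frac{\alpha^2}{2A'}+\frac\Delta8\Big)\Big]\le e^{-\Delta\cN|D|/2},
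\]
by Eqs.~\eqref{gap} and \eqref{Kchoice}. This proves Eq.~\eqref{seed}. The lengths of the loops played no role, which is why the argument also applies below the BEC temperature.

\section{The phase-separated state at finite $N$}\label{sec:order}

We return to the uniform coupling $J$. We will show that for every sufficiently small fixed $\epsilon>0$ and every set $\mathcal S$ of blocks,
\begin{equation}\label{peierls}
\Pr\{\text{some }\cC\text{ has }w_\cC(B)<\epsilon\le w_\cC(B^+)\text{ for all }B\in\mathcal S\}\le\delta_\cN^{|\mathcal S|},
\end{equation}
where $\delta_\cN\to0$ independently of $\mathcal S$ and $L$. In words, a cluster is unlikely to end along a large surface. Every $\mathcal S$ contains a separated subset of size at least $6^{-d}|\mathcal S|$, so we may assume that $\mathcal S$ is separated.

Tile each $B^+$ with $b$ cubic cells of side $\ell$. We take $\ell$ so small that $\varphi(x)\ge\varphi_0>0$ for $|x|\le2\sqrt d\,\ell$. A short loop of a cell is a loop of winding number one that stays in that cell. It has $a_\omega\ge\varphi_0/\cN$ at all times, on its own cell and on the adjacent ones.

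Mark each edge located in $\bigcup_{B\in\mathcal S}B^+$ as late with probability $\eta$, and distribute the late edges uniformly among $b+1$ classes. All other edges are early. We consider four conditions on a block. In each case we bound the probability that it is the first condition to fail, simultaneously for all blocks of a subset $\mathcal S'$ with $|\mathcal S'|\ge|\mathcal S|/5$.

\textit{(1) The early edges form a seed.} Summing over the late edges produces the factor $\exp(-\eta J\cN\iint_{\cup B^+}r_1r_2)\le1$. What remains is the weight of the model with coupling $(1-\eta)J$ on $\bigcup B^+$. Call its partition function $Z^{(\eta)}$. Convexity of $\ln Z^{(\eta)}$ in $\eta$ and Eq.~\eqref{apriori} give
\[
\ln(Z^{(\eta)}/Z)\le\eta\ln(Z^{(1)}/Z)\le C\eta\cN(3K)^d|\mathcal S| .
\]
The failure probability is at most $Z^{(\eta)}/Z$ times the bound \eqref{seed}, with $D$ the union of $\mathcal S'$. The rates in Eq.~\eqref{seed} are independent of $\eta$. We fix $\eta>0$ so small that the product is at most $e^{-c\cN|\mathcal S'|}$ for large $\cN$.

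\textit{(2) The density is bounded: $\iint_{B^{++}}n\le V_0$.} By Eq.~\eqref{apriori} with $t=1$ and Markov's inequality, the failure probability is at most $e^{-\cN|\mathcal S'|}$ for a suitable constant $V_0$.

\textit{(3) Every cell of $B^+$ has at least $c_1\cN/4$ short loops.} The total activity of the short loops of a cell is at least $c\cN$. Indeed, the heat kernel supplies a factor $R^d$, and the probability that a Brownian bridge stays in the cell only increases as $\kappa$ decreases from $\kappa_0$.

Select one cell in each block of $\mathcal S'$, and condition on everything except the short loops of these cells, with the edges summed out. The selected cells are then independent. If the other loops obey condition (2), and at most $\cN$ short loops are present, one more short loop raises $\cN\iint Q$ by at most $\lambda_{12}\|\varphi\|(V_0+1)+\lambda\|\varphi\|$. The conditional weights $W_k$ of $k$ short loops thus obey
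\[
W_{k+1}\ge\frac{c_1\cN}{k+1}W_k\qquad(k\le\cN)
\]
for some $0<c_1\le1$. They at least double at each step up to $k=\lfloor c_1\cN/2\rfloor$, so the probability of $k<c_1\cN/4$ is at most $4\cdot2^{-c_1\cN/4}$. After summing over the $b^{|\mathcal S'|}$ selections, the failure probability is at most $(Ce^{-c\cN})^{|\mathcal S'|}$.

\textit{(4) The seed spreads over $B^+$.} A seed has weight at least $\epsilon_0/b$ in some cell $q_1$. Order the cells as $q_1,\dots,q_b$ so that each one after the first is adjacent to an earlier one. Starting from the seed, we grow a connected set of loops in $b$ rounds. In round $i$ we add the short loops of $q_i$ that are joined to the current set by an edge of class $i$ located in $B^+$.

Suppose that the current set has weight at least $w_i>0$ in $q_i$ or in an adjacent cell. For each short loop of $q_i$ not yet in the set, the available edges have intensity at least $\eta J\varphi_0w_i/(b+1)$. By property (b), these loops are added at least as often as in independent trials with success probability
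\[
\pi_i=1-\exp[-\eta J\varphi_0w_i/2(b+1)] .
\]
Except with probability $e^{-c\cN}$, the set then contains at least $\pi_ic_1\cN/8$ short loops of $q_i$. We may therefore take $w_1=\epsilon_0/b$ and $w_{i+1}=\min(w_i,\varphi_0\ell^d\pi_ic_1/8)$, which are independent of $\cN$.

The trials in different blocks use disjoint parts of the dominated Poisson process. Summing over the round in which each block first fails, and conditioning round by round, we obtain the bound $(Ce^{-c\cN})^{|\mathcal S'|}$. A block that passes all rounds has a set $\mathcal H_B$ of mutually connected short loops with
\begin{equation}\label{hub}
\sum_{\omega\in\mathcal H_B}a_\omega(x,\tau)\ge c_2>0\qquad\text{for all }x\in B^+\text{ and all }\tau .
\end{equation}

\textit{Joining the clusters.} Fix $\epsilon\le c_2$. Suppose that the set $\mathcal S''$ of blocks satisfying all four conditions has at least $|\mathcal S|/5$ members. Reveal all edges except those of class $b+1$ that lie in $B^+$ and have an endpoint in $\mathcal H_B$, for $B\in\mathcal S''$.

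A cluster $\cC$ as in Eq.~\eqref{peierls} contains no $\mathcal H_B$, since Eq.~\eqref{hub} would give $w_\cC(B)\ge\epsilon$. It is thus disjoint from all of them and touches no hidden edge. Hence it is already a cluster of the revealed graph. By condition (2) in any one block, there are at most $V_0/\epsilon$ candidates. For each candidate, property (b) and Eq.~\eqref{hub} bound the probability of having no hidden edge to any $\mathcal H_B$ by
\[
\exp\Big[-\frac{\eta Jc_2\epsilon\,\cN|\mathcal S''|}{2(b+1)}\Big].
\]
Every block either first fails one of the four conditions or satisfies all of them, so one of these five types covers at least $|\mathcal S|/5$ blocks. Summing over the type and over the at most $2^{|\mathcal S|}$ subsets proves Eq.~\eqref{peierls}.

The same argument with $\mathcal S=\{B\}$ gives a uniqueness statement. With probability $1-o(1)$, exactly one cluster has weight at least $\epsilon$ in $B^+$, namely the one containing $\mathcal H_B$. It also has weight at least $\epsilon$ in $B$. We call it $\cC_B$.

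\textit{Long-range order.} Fix a block $B_0$. If $\cC_{B_0}$ and $\cC_B$ exist and differ, then $\cC_{B_0}$ has weight less than $\epsilon$ in $B$. Among the blocks in which it has weight at least $\epsilon$, take the component that contains $B_0$. Let $\mathcal S$ be the part of its outer boundary that can be reached from $B$ without entering the component. This set separates $B$ from $B_0$, and the event in Eq.~\eqref{peierls} occurs for it.

In a cubic array, such a boundary is connected when diagonal neighbors are included \cite{Timar}. If it has $k$ blocks, it lies within distance $k$ of $B$ or $B_0$. Otherwise, since $d\ge2$, one could pass from $B$ to $B_0$ around its bounding box. There are at most $C^k$ such sets, and $\sum_k(C\delta_\cN)^k\to0$. Thus the event $\mathcal G_B$ that $\cC_B$ and $\cC_{B_0}$ exist and coincide has probability $1-o(1)$, uniformly in $B$ and $L$.

It remains to find the size of $\cC_0=\cC_{B_0}$, which we take to be empty if it does not exist. Given $\epsilon_2>0$, choose a new window $\tau_1$ so that the first bound in Eq.~\eqref{regular} holds with $\epsilon_2$. On $\mathcal G_B$, property (a) and Eq.~\eqref{window} give for $x\in B$
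\[
\big\langle|\bar s|\,\big|\,\text{graph}\big\rangle\le\bar a_{\cC_0}+\Big(\sum_{\cC\ne\cC_0}\bar a_\cC^2\Big)^{1/2}\le\bar a_{\cC_0}+(\|\varphi\|\epsilon\bar n/\tau_1)^{1/2}.
\]
Off $\mathcal G_B$, and in the layer next to the walls, we use $|s|\le n$, the Cauchy-Schwarz inequality, and Eq.~\eqref{n2}. Summing over blocks and using Eq.~\eqref{locals}, we obtain
\begin{equation}\label{giant}
L^{-d}\av{w_{\cC_0}(\mathbb R^d)}\ge s_--\epsilon_2-C(\epsilon/\tau_1)^{1/2}-o(1).
\end{equation}
Both $\epsilon_2$ and then $\epsilon$ can be taken arbitrarily small.

Finally, let $|\cC|$ be the number of particles in $\cC$. For $h>0$, property (a) gives
\begin{equation}
\frac{Z(h)}{Z(0)}=\Big\langle\prod_\cC\cosh(h|\cC|)\Big\rangle\ge\frac12e^{h\av{|\cC_0|}} .
\end{equation}
Take the logarithm, divide by $\cN L^d$, let $L\to\infty$, and only then let $h\downarrow0$. Equation~\eqref{giant} gives $s_*\ge s_--o(1)$, which completes the proof of Eq.~\eqref{main}.

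\section{The phase boundary in the normal phase}\label{sec:normal}

We now restore $T$ and take $d=3$. As in Ref.~\cite{CCT}, we label a point of the phase diagram by the density $\rho$ of each species in the mean-field mixture state, with $\rho\ell_T^3<\zeta(3/2)$. This fixes $\mu=f'(\rho)+(2\lambda+J)\rho$. With $\mathcal D(u)=f(\rho+u)-f(\rho)-f'(\rho)u\ge0$, one has
\[
F(\rho+u,\rho-u')-F(\rho,\rho)=\mathcal D(u)+\mathcal D(-u')+\frac\lambda2(u-u')^2-Juu' .
\]
A nonzero deviation can lower $F$ only if $uu'>0$. We therefore define
\begin{equation}\label{Jc}
J_c=\inf_{u>0,\ 0<u'\le\rho}\frac{\mathcal D(u)+\mathcal D(-u')+\lambda(u-u')^2/2}{uu'} .
\end{equation}
For $J<J_c$ the mixture is the only minimum, and Eq.~\eqref{main} gives $s_*\to0$. For $J>J_c$ no minimum is symmetric, because $F$ is convex on the diagonal. The exact polarization is then bounded away from zero for all large $\cN$. The limiting critical ratio is thus $\lambda_{12}/\lambda=1+J_c/\lambda$.

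Reference~\cite{CCT} compares the mixture with a gas of one species only. This restricts Eq.~\eqref{Jc} to $u'=\rho$ and gives a threshold $J_{ps}$, for which the infimum over $u$ is attained. Since $f'(0^+)=-\infty$, lowering $u'$ slightly lowers the quotient, so $J_c<J_{ps}$. Every point of the phase-separated region of Ref.~\cite{CCT} is therefore covered by our result, including the points where the separated state is condensed in that approximation.

The two thresholds can be compared explicitly. Let $g_a$ be the Bose functions and $g_{3/2}(z)=\rho\ell_T^3$. Taking $u=u'\to0$ gives
\[
J_c\le f''(\rho)=T\ell_T^3/g_{1/2}(z)\le T/\rho .
\]
The value $f''(\rho)$ is the mean-field critical coupling found in Ref.~\cite{SJ}.

For a lower bound, assume $y=6\rho\ell_T^3<1$. From $g_{1/2}(z)\le z/(1-z)$ and $z\le g_{3/2}(z)$, we get $f''(\rho')\ge(1-y)T/\rho'$ for $\rho'\le6\rho$. Hence $\mathcal D(u)\ge(1-y)T\rho\,\psi(u/\rho)$ for $u\le5\rho$, where $\psi(a)=(1+a)\ln(1+a)-a$. For larger $u$, convexity gives $\mathcal D(u)/u\ge(1-y)T\psi(5)/5$, and $\psi(5)/5>1.15$.

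Young's inequality gives $\psi(-a')+e^{-a}-1+a\ge aa'$. Comparing derivatives gives $\psi(a)\ge e^{-a}-1+a$ for $a\ge0$. Thus $\psi(a)+\psi(-a')\ge aa'$. At $a'=1$ the minimum of $[\psi(a)+1]/a$ is the positive root $x_*=1.146\ldots$ of $e^x=2+x$. We conclude that
\begin{equation}
(1-y)\frac T\rho\le J_c\le\frac T\rho,\qquad J_{ps}\ge x_*(1-y)\frac T\rho .
\end{equation}
At high temperature $J_c\simeq T/\rho$, and the comparison with a one-component gas overestimates it by more than $14\%$.

The separated phases can be normal in the exact theory as well. In the loop representation, the one-body density matrix of a replica is a sum over open paths. Since all interactions are repulsive, it is bounded by that of the ideal gas with fugacity $e^{(\mu+|h|)/T}$. For $\mu<0$ and small $h$ it therefore decays exponentially, uniformly in $L$. Now $\mu\le T\ln(\rho\ell_T^3)+(2\lambda+J)\rho$. Consequently, for
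\begin{equation}
\frac T\rho<J<\frac T\rho\ln\frac1{\rho\ell_T^3}-2\lambda
\end{equation}
and all sufficiently large $NR^3$, the gas is phase separated and has no condensate. This interval is nonempty at high temperature.

\section{Conclusion}\label{sec:conclusion}

For a symmetric two-component Bose gas, the limit $NR^d\to\infty$ can be taken after the thermodynamic limit and the removal of the symmetry-breaking field, and it still gives the large-$N$ polarization. The transition predicted at leading order is thus a true phase transition at finite $N$, for interactions of any fixed range, and Eq.~\eqref{Jc} gives its limiting location.

Some questions remain open. The threshold on $NR^d$ is not explicit, and the proof does not cover $N=1$ with contact interactions. On the mixed side we have shown that $s_*$ tends to zero, but not that it vanishes identically at finite $N$. We have excluded a condensate only for $\mu<0$, and we make no claim that the exact state is condensed where the large-$N$ theory says so. Unequal masses or intra-species couplings remove the symmetry behind the cluster representation and would need a different argument.

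\end{document}
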